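\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\zoo}{\{0,1\}}
\newcommand{\zoon}{\{0,1\}^n}
\DeclareMathOperator{\bs}{bs}
\DeclareMathOperator{\dt}{dt}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof of Quantum-Classical Equivalence\\
for Composed Communication Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sherstov proved that for every Boolean function $f,$ the problem of computing
both $f(x\wedge y)$ and $f(x\vee y)$ has polynomially related deterministic and
bounded-error quantum communication complexities, even with prior entanglement.
We give a short, self-contained proof with the same exponents. The pattern matrix
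method, linear programming duality, and approximation theory are replaced by the
eigenvalues of one $3\times3$ matrix and the three-lines theorem. The
Kenyon--Kutin theorem is replaced by a union bound along one random path. In
particular, we obtain a half-page proof of Razborov's $\Omega(\sqrt n)$ quantum
lower bound for disjointness.
\end{abstract}

\section{Introduction}

In a communication problem $F,$ Alice holds $x,$ Bob holds $y,$ and they wish to
determine $F(x,y)$ while exchanging as little as possible. We write $D(F)$ for the
number of bits that they need deterministically, and $R_{1/3}(F)$ for the number
that they need with public coins and error $1/3.$ We write $Q^*_{1/3}(F)$ for the
number of qubits that they need with prior entanglement and error $1/3.$

For which total functions are the classical and quantum complexities polynomially
related? Gavinsky~\cite{gavinsky} has recently shown that they can be exponentially
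far apart, so some structure is necessary. Razborov~\cite{razborov} proved a
polynomial relationship for the problems $f(x\wedge y)$ with $f$ symmetric.
Sherstov~\cite{sherstov} proved one for arbitrary $f,$ provided that the players
must compute $f(x\vee y)$ as well. Zhang~\cite{zhang} obtained related results for
block-composed functions. Bhattacharya et al.~\cite{bbcdl} have now treated
$f(x\wedge y)$ alone for arbitrary $f.$ Their bounds lose factors polylogarithmic
in the number of variables and therefore do not subsume Sherstov's.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{sherstov}. In its statement,
$\bs(f)$ is the block sensitivity of $f.$

\begin{theorem}[Sherstov]\label{thm:main}
For $f\colon\zoon\to\zoo,$ let $F(x,y)=(f(x\wedge y),f(x\vee y)).$ Then
\[
D(F)\geq R_{1/3}(F)\geq Q^*_{1/3}(F)\geq\Omega(\bs(f)^{1/4})
\geq\Omega(D(F)^{1/12}).
\]
Explicitly, $Q^*_{1/3}(F)\geq\frac1{29}\bs(f)^{1/4}$ and $D(F)\leq4\bs(f)^3.$
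\end{theorem}

The only results that we use without proof are two facts from a first course in
complex analysis, stated in Section~\ref{sec:complex}. For completeness we also
prove two standard facts whose counterparts are quoted in~\cite{sherstov}: the
norm bound for quantum protocols and the cubic bound on decision tree depth.

\subsection{Our Techniques}

As in~\cite{sherstov}, the lower bound has a combinatorial part and an analytic
part. The first finds many disjoint sensitive blocks on which the input is
constant. The second shows that these blocks make one of $f(x\wedge y),$
$f(x\vee y)$ as hard as disjointness. We keep this outline and replace both proofs.

For the combinatorial part, Sherstov identifies variables so as to shrink the
blocks to size two. He then invokes the theorem of Kenyon and Kutin~\cite{kk},
which bounds the number of such blocks by the square of the sensitivity. We work
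with the original blocks and apply a union bound along one random path.
Lemma~\ref{lem:path} should be regarded as a direct proof of the form of their
theorem that is needed here.

The analytic part carries most of the difficulty. It amounts to Razborov's lower
bound for disjointness, of which several proofs are known. The original
one~\cite{razborov} diagonalizes a family of intersection matrices by means of Hahn
polynomials and then appeals to approximation theory. The proof in~\cite{sherstov}
combines symmetrization, an approximate degree bound, linear programming duality,
and the Fourier-analytic computation of the spectra of pattern
matrices~\cite{pattern}. Ben-David et al.~\cite{bbgk} derive the bound from
Belovs's quantum algorithm for group testing. Yao and Zhou~\cite{yz} derive it from
a variational analysis of quantum information cost. The restriction argument
in~\cite{bbcdl} yields the exponent $1/3$ in place of $1/2.$

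We give the players random strings over a \emph{three}-letter alphabet that agree
in each position independently with probability $t.$ The acceptance probability
$q(t)$ is a polynomial, and it lies in $[0,1]$ for $0\leq t\leq1.$ The input
distribution is a tensor power of a $3\times3$ matrix whose norm remains $1$ for
\emph{complex} $t$ near $0.$ Hence $|q|\leq4^c$ on a fixed disc around $0,$ where
$c$ is the cost of the protocol. These two bounds force $q'(0)=O(c^2),$ whereas
correctness makes $q'(0)$ proportional to the length of the strings. No polynomial
approximant, dual object, or error reduction is needed.

The idea of averaging a protocol over inputs with a given intersection size, and
then studying a univariate function spectrally, is Razborov's. Our matrix is the
usual noise operator. Three-lines and three-circles arguments have long been used
to obtain square-root bounds for polynomials~\cite{bek}, and complex noise
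parameters appear in work on population recovery~\cite{dos,psw}. To our knowledge,
these ideas have not previously been combined to prove the disjointness bound.

\section{Preliminaries}

We write $\|W\|$ for the spectral norm of a complex matrix $W,$ and call an
operator of norm at most $1$ a \emph{contraction}. Inner products are linear in
the second argument.

\subsection{Analytic Functions}\label{sec:complex}

Both of the following facts can be found in Rudin~\cite[Chaps.~10 and 12]{rudin}.
Let $h$ be an entire function.

\begin{itemize}
\item \emph{Three-lines theorem.} If $|h|\leq1$ on the real line and $|h|\leq K$ on
the strip $|\im\theta|\leq1,$ then $|h(\theta)|\leq K^{|\im\theta|}$ on that strip.
(This is the usual statement, applied to each half of the strip.)
\item \emph{Cauchy's estimate.} If $|h|\leq K$ on the circle $|\theta|=r,$ then the
coefficient of $\theta^j$ in the Taylor series of $h$ at $0$ has modulus at most
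$K/r^j.$
\end{itemize}

\subsection{Sensitivity and Decision Trees}

Fix $f\colon\zoon\to\zoo.$ For a \emph{block} $S\subseteq\{1,\dots,n\},$ let
$z\oplus S$ be the string $z$ with the bits in $S$ flipped. The block is
\emph{sensitive at $z$} if $f(z\oplus S)\ne f(z).$ Note that the empty block is
never sensitive. The block sensitivity $\bs(f)$ is the maximum, over all $z,$ of
the number of disjoint blocks sensitive at $z.$ We define $m(f)$ in the same way,
but require that $z$ be constant on the union of the blocks. This is a two-sided
version of the zero block sensitivity of Buhrman and de Wolf~\cite{bdw}. Finally,
$\dt(f)$ denotes the decision tree complexity of $f.$

\begin{theorem}[Beals et al.~\cite{beals}]\label{thm:dt}
Every $f\colon\zoon\to\zoo$ satisfies $\dt(f)\leq\bs(f)^3.$
\end{theorem}

\begin{proof}[Proof (after \cite{nisan,beals})]
Put $b=\bs(f).$ For each $w,$ let $C(w)$ be the union of a maximal disjoint family
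of minimal sensitive blocks at $w.$ Each such block $S$ has size at most $b,$
because its singletons are sensitive at $w\oplus S.$ Thus $|C(w)|\leq b^2.$ By
maximality, $C(w)$ meets every sensitive block, so $f$ takes the value $f(w)$ on
every string that agrees with $w$ on $C(w).$

As long as $f$ is nonconstant on the strings consistent with the answers so far,
pick a consistent $w$ with $f(w)=1$ and query $C(w).$ Suppose that an $r$th round
begins. Let $w_1,\dots,w_r$ be the strings picked, and let $z\in f^{-1}(0)$ be
consistent with the first $r-1$ rounds. The positions in $C(w_i)$ where $z$ and
$w_i$ differ form a block sensitive at $z,$ and none of them was queried before
round $i.$ These $r$ blocks are therefore disjoint, whence $r\leq b.$
\end{proof}

\subsection{Communication Complexity}

A quantum protocol starts in a unit vector $\phi,$ independent of the inputs, in
the tensor product of Alice's and Bob's finite-dimensional spaces. In each step, a
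player either applies a local unitary depending on that player's input, or sends a
qubit to the other. At the end, one player obtains the output by a projective
measurement. The cost is the number of qubits sent. This includes the protocols
considered in~\cite{sherstov}.

We need one property of such protocols. It goes back to Yao~\cite{yao} and
Kremer~\cite{kremer}, and with entanglement to Razborov~\cite{razborov} and Linial
and Shraibman~\cite{ls}.

\begin{lemma}\label{lem:norm}
Let $P(x,y)$ be the acceptance probability of a quantum protocol of cost at most
$c$ on $X\times Y.$ Then for every complex matrix $W=[W_{xy}],$
\[
\Bigl|\sum_{x,y}W_{xy}P(x,y)\Bigr|\leq4^c\,\|W\|\sqrt{|X|\,|Y|}.
\]
\end{lemma}

\begin{proof}
Sending a qubit is the operator
$\langle0|\otimes|0\rangle+\langle1|\otimes|1\rangle,$ where the bra removes the
qubit from the sender and the ket appends it to the receiver. This is a sum of two
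tensor products of contractions. A local unitary, or the final projection, is a
single such product. Multiplying out, we get
\[
P(x,y)=\Bigl\|\sum_i(A_i\otimes B_i)\phi\Bigr\|^2
=\sum_{i,j}\bigl\langle(A_j^*A_i\otimes I)\phi,\;(I\otimes B_i^*B_j)\phi\bigr\rangle,
\]
where $i$ takes at most $2^c$ values and $A_i=A_i(x),$ $B_i=B_i(y)$ are
contractions. So $P(x,y)$ is a sum of at most $4^c$ terms $\langle a_x,b_y\rangle$
with $\|a_x\|,\|b_y\|\leq1.$ For each term, concatenating the vectors gives
$|\sum W_{xy}\langle a_x,b_y\rangle|=|\langle a,(W\otimes I)b\rangle|
\leq\|W\|\sqrt{|X|\,|Y|}.$
\end{proof}

\section{Combinatorial Ingredients}

We first show that requiring the input to be constant on the blocks costs at most
a square root.

\begin{lemma}\label{lem:path}
Every $f\colon\zoon\to\zoo$ satisfies $\bs(f)\leq8\,m(f)^2.$
\end{lemma}

\begin{proof}
Put $k=\bs(f),$ $m=m(f),$ and $r=2m.$ We may assume that $f$ is nonconstant, so
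that $m\geq1,$ and that $k>r.$ Let $S_1,\dots,S_k$ be disjoint blocks sensitive at
$z.$ Split each as $S_i=A_i\cup B_i,$ where $z$ is $0$ on $A_i$ and $1$ on $B_i.$
Choose a uniformly random sequence of distinct indices
$i_1,\dots,i_r\in\{1,\dots,k\},$ and let
\[
x_j=z\oplus A_{i_1}\oplus\cdots\oplus A_{i_j},\qquad y_j=x_j\oplus B_{i_1}.
\]
The path
\[
x_0,\;x_1,\;\dots,\;x_r,\;y_r,\;\dots,\;y_1
\]
leads from $z$ to $z\oplus S_{i_1},$ so $f$ changes value at some step.

Consider one of the $2r-1$ steps $\{x_{j-1},x_j\}$ with $j\geq1$ or
$\{y_{j-1},y_j\}$ with $j\geq2,$ and condition on $i_1,\dots,i_{j-1}.$ The endpoint
with index $j-1$ is now fixed. It is $0$ on all of the $k-j+1>k-r$ unused blocks
$A_i,$ so at most $m$ of them are sensitive there. The step flips a uniformly
random one, and hence changes $f$ with probability at most $m/(k-r).$

For the middle step $\{x_r,y_r\},$ condition on the \emph{set}
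$\{i_1,\dots,i_r\}.$ This fixes $x_r,$ which is $1$ on the corresponding $r$ blocks
$B_i.$ The step flips a uniformly random one, and hence changes $f$ with
probability at most $m/r=1/2.$

By the union bound, $1\leq(2r-1)m/(k-r)+1/2.$ That is, $k\leq r+2m(2r-1)=8m^2.$
\end{proof}

\section{Analytic Ingredients}

We now show that a cheap quantum protocol cannot tell strings that agree nowhere
from strings that agree in exactly one position.

\begin{theorem}\label{thm:agree}
Consider a quantum protocol of cost at most $c$ on inputs $u,v\in\{1,2,3\}^k,$
where $c,k\geq1.$ Let $p_j$ be its average acceptance probability over the pairs
$(u,v)$ that agree in exactly $j$ positions. Then
\[
k\,|p_1-p_0|\leq32c^2.
\]
\end{theorem}

\begin{proof}
Define
\[
q(t)=\sum_{j=0}^k\binom kj t^j(1-t)^{k-j}p_j,
\qquad
M_t=\frac12\begin{bmatrix}2t&1-t&1-t\\1-t&2t&1-t\\1-t&1-t&2t\end{bmatrix}.
\]
Clearly $q'(0)=k(p_1-p_0),$ and $0\leq q(t)\leq1$ for $t\in[0,1].$

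There are $3^k\binom kj2^{k-j}$ pairs $(u,v)$ with exactly $j$ agreements, and at
each of them $M_t^{\otimes k}$ has the entry $t^j(\frac{1-t}2)^{k-j}.$ Writing
$P(u,v)$ for the acceptance probability, we thus have
\[
q(t)=3^{-k}\sum_{u,v}(M_t^{\otimes k})_{uv}\,P(u,v).
\]
The matrix $M_t$ fixes $(1,1,1)$ and acts on its orthogonal complement as the
scalar $(3t-1)/2.$ So $\|M_t^{\otimes k}\|=\|M_t\|^k=1$ whenever $|t|\leq1/3,$ and
Lemma~\ref{lem:norm} gives
\begin{equation}\label{eqn:disc}
|q(t)|\leq4^c,\qquad t\in\mathbb C,\quad|t|\leq1/3.
\end{equation}

Now consider the entire function
\[
h(\theta)=q\Bigl(\frac{\sin^2\theta}8\Bigr)=q(0)+\frac{q'(0)}8\,\theta^2+\cdots.
\]
On the real line, $|h|\leq1.$ On the strip $|\im\theta|\leq1$ we have
$|\sin\theta|^2\leq\cosh^21<8/3,$ so $|h|\leq4^c$ by (\ref{eqn:disc}). The
three-lines theorem gives $|h(\theta)|\leq4^{c|\im\theta|}\leq4$ on the circle
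$|\theta|=1/c.$ By Cauchy's estimate, $|q'(0)|/8\leq4c^2.$
\end{proof}

\begin{remark}
Regard $u$ as the set $\{(i,u_i):1\leq i\leq k\},$ and likewise $v.$ Agreements are
then common elements, and Theorem~\ref{thm:agree} yields Razborov's
$\Omega(\sqrt n)$ bound for disjointness on $n=3k$ elements. The third letter is
essential. With two letters the nontrivial eigenvalue would be $2t-1,$ which has
modulus greater than $1$ at points arbitrarily close to $t=0.$
\end{remark}

\section{Quantum-Classical Equivalence}

It remains to put the two ingredients together. Throughout this section,
$F_1(x,y)=f(x\wedge y)$ and $F_2(x,y)=f(x\vee y).$

\begin{theorem}\label{thm:lower}
Every $f\colon\zoon\to\zoo$ satisfies
\[
\max\{Q^*_{1/3}(F_1),\,Q^*_{1/3}(F_2)\}\geq\tfrac1{29}\bs(f)^{1/4}.
\]
\end{theorem}

\begin{proof}
Let $c$ denote the left-hand side. We may assume that $f$ is nonconstant. Then
$F_1$ depends on both inputs, so $c\geq1.$ Put $k=\lfloor m(f)/3\rfloor.$ We claim
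that $k\leq96c^2.$

Suppose that $k\geq1.$ Fix a string $z$ and disjoint blocks $S_{i,a}$ sensitive at
$z,$ for $1\leq i\leq k$ and $a\in\{1,2,3\},$ such that $z$ is constant on their
union. Let $\circ$ stand for $\wedge$ if this constant is $0,$ and for $\vee$ if it
is $1.$ For $u\in\{1,2,3\}^k,$ let
\[
z(u)=z\oplus S_{1,u_1}\oplus\cdots\oplus S_{k,u_k}.
\]
A block is flipped in $z(u)\circ z(v)$ precisely when it is flipped in both
strings:
\[
z(u)\circ z(v)=z\oplus\bigcup_{i:\,u_i=v_i}S_{i,u_i}.
\]
On inputs $u$ and $v,$ let the players run the protocol for $f(x\circ y)$ on $z(u)$
and $z(v),$ and accept if its output differs from $f(z).$ Then $p_0\leq1/3$ and
$p_1\geq2/3,$ so the claim follows from Theorem~\ref{thm:agree}.

Hence $m(f)\leq3k+2\leq290c^2,$ and Lemma~\ref{lem:path} gives
$\bs(f)\leq8\cdot290^2c^4\leq(29c)^4.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequalities $D(F)\geq R_{1/3}(F)\geq Q^*_{1/3}(F)$ hold because each model
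simulates the one before it. A protocol for $F$ computes each of $F_1$ and $F_2,$
so Theorem~\ref{thm:lower} gives $Q^*_{1/3}(F)\geq\frac1{29}\bs(f)^{1/4}.$ Finally,
as in~\cite{bcw,sherstov}, the players can run an optimal decision tree for $f$ on
$x\wedge y$ and then on $x\vee y,$ exchanging $x_i$ and $y_i$ whenever position $i$
is queried. By Theorem~\ref{thm:dt}, $D(F)\leq4\dt(f)\leq4\bs(f)^3.$
\end{proof}

\end{document}
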